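# Fractional integration on analytic tent spaces, one cone at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Guo, Hou, Zhou and Zhu determined when the Hadamard, Flett and Riemann–Liouville operators of complex order are bounded between analytic tent spaces. We give a short, self-contained proof for all parameters. One pointwise inequality on a cone handles all three operators and all complex orders, and the rest of the sufficiency proof is the summation of geometric series. The only tool from harmonic analysis is the scalar Hardy–Littlewood maximal theorem. The same method proves their compactness, mixed norm embedding and randomization theorems. We also construct the explicit function requested in their Problem B.

## 1. Results and background

Write $\delta(z)=1-|z|$ for $z\in\mathbb D$, and $\Gamma_\xi=\{z\in\mathbb D:|\xi-z|<1-|z|^2\}$ for $\xi\in\mathbb T$. For $0<p,q,a<\infty$, let $X^{p,q}_a$ be the space of analytic functions on $\mathbb D$ with
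$$
\|f\|_{p,q,a}^p=\int_{\mathbb T}\Big(\int_{\Gamma_\xi}|f|^q\,\delta^{aq-2}\,dA\Big)^{p/q}|d\xi|<\infty .
$$
This is the tent space $\mathcal{AT}^p_{q,\alpha}$ of [8], with $a=(\alpha+2)/q$. The condition $a>0$ is the condition $\alpha>-2$.

For $t\in\mathbb C$, the Hadamard, Flett and Riemann–Liouville operators act termwise on power series by
$$
\mathfrak I^{\rm H}_tz^n=n^{-t}z^n,\qquad
\mathfrak I^{\rm F}_tz^n=(n+1)^{-t}z^n,\qquad
\mathfrak I^{\rm RL}_tz^n=\frac{\Gamma(n+1)}{\Gamma(n+1+t)}z^n .
$$
As in [8], $\mathfrak I^{\rm H}_t1=0$, and at negative integers the last definition is replaced by $\mathfrak I^{\rm RL}_{-m}=\partial^m$, where $\partial=d/dz$.

Throughout, $p,q,a,v,u,b\in(0,\infty)$ and
$$\kappa=\max\{1/p-1/v,\,0\}.$$
The following is the main theorem of [8] (Theorem 1.1 there), together with its compactness counterpart (Theorem 1.5).

**Theorem 1.** *Let $T$ be any of the three operators, of order $t\in\mathbb C$, and put $\sigma=\operatorname{Re}t+b-a$. Then $T:X^{p,q}_a\to X^{v,u}_b$ is bounded if and only if*
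$$
\sigma>\kappa,\qquad\text{or}\qquad \sigma=\kappa\ \text{ and }\ (p<v\text{ or }q\le u). \tag{1}
$$
*It is compact if and only if $\sigma>\kappa$.*

We also reprove the main results of the second part of [8] (Theorems 1.7, 1.9 and 1.11). Let $M_v(r,f)$ denote the usual integral mean. The mixed norm space $H(v,u,b)$ consists of the analytic functions with
$$\|f\|_{H(v,u,b)}^u=\int_0^1M_v(r,f)^u(1-r)^{bu-1}\,dr<\infty .$$
For $f=\sum c_nz^n$ put $\mathcal Rf=\sum\varepsilon_nc_nz^n$, where $(\varepsilon_n)$ is an independent Bernoulli, Steinhaus or standard Gaussian sequence.

**Theorem 2.** *(a) Put $u_0=p$ if $p<v$, and $u_0=\max\{q,v\}$ if $p\ge v$. Then $X^{p,q}_a\subset H(v,u,b)$ if and only if either $b-a>\kappa$, or $b-a=\kappa$ and $u\ge u_0$.*

*(b) $\mathcal Rf\in X^{v,u}_b$ almost surely if and only if $f\in H(2,u,b)$.*

*Consequently, $\mathcal Rf\in X^{v,u}_b$ almost surely for every $f\in X^{p,q}_a$ if and only if the condition in (a) holds with $v$ replaced by $2$.*

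### Previous proofs

Theorem 1 is the tent space version of results of Hardy and Littlewood [10] for Hardy spaces and of Buckley, Koskela and Vukotić [3] for Bergman spaces. We know of three routes to it.

1. The proof in [8] removes $\operatorname{Im}t$ using smooth dyadic decompositions, an estimate of Pavlović [17] and Oswald's vector-valued Cesàro maximal inequality [16]. It imports a theorem comparing the three operators and a lifting theorem for real orders. It then discretizes on a lattice and applies a factorization theorem and two duality theorems for sequence tent spaces.

2. Chen [4, Corollary 1.2] had already settled the inclusion problem ($t=0$), even in the ball, as a consequence of a Carleson measure theorem. Perälä [18] proved a lifting theorem for a family of real-order operators, using reproducing formulas and Forelli–Rudin estimates. To reach Theorem 1 from these, one must still compare the operators and treat complex orders.

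3. One can identify $X^{p,q}_a$ with a Triebel–Lizorkin space [15, 16, 17] and apply multiplier and Sobolev embedding theorems [5, 12]. The embedding step has short proofs [13], but the identification and the multiplier theorem rest on vector-valued maximal inequalities. For embeddings of real-variable tent spaces, see [2].

### What is new

The criteria above are those of [8]. Our contribution is a proof that needs none of the machinery just listed. Lemma 3 replaces the lifting theorem, the comparison of the operators and the treatment of imaginary orders. Necessity uses only the leading asymptotics of the multiplier.

Sections 2–4 prove Theorem 1. Besides textbook real and complex analysis, they use only the boundedness of the uncentered Hardy–Littlewood maximal operator $\mathcal M$ on $L^r(\mathbb T)$ for $1<r\le\infty$. Section 5 proves Theorem 2 without Banach space probability. It also answers Problem B of [8] (Proposition 5), which to our knowledge was open. Section 6 deduces the Triebel–Lizorkin versions.

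Several ingredients are known, and we prove each in the form needed. Estimating fractional integrals along radii goes back to Hardy–Littlewood [10] and Flett [7]. Lemma 1 is the change of aperture of Coifman, Meyer and Stein [6], with a proof of extrapolation type (compare [14]). Lemma 2 is an easy standard-weight relative of the maximal theorems in [1]. The splitting in (8) is Hedberg's device [11]. The case $p<v$ of Theorem 2(a) is an embedding of Jawerth type [12, 19].

## 2. The tent norm as a maximal norm

Implicit constants depend only on the fixed parameters. We use the following fact twice.

**(C)** For $c>0$ and $0<s<\infty$, convolution with $(2^{-c|j|})_{j\in\mathbb Z}$ is bounded on $\ell^s$.

This follows from the triangle inequality if $s\ge1$, and from $(\sum x_j)^s\le\sum x_j^s$ if $s<1$.

For $K\ge2$ let $S_K(\xi)=\{z\in\mathbb D:|\xi-z|<K\delta(z)\}$. This set is convex and contains $\Gamma_\xi$ and the radius $[0,\xi)$. We need three geometric facts.

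**(G1)** For $z\ne0$, the sets $I_z=\{\xi:z\in\Gamma_\xi\}\subset I_z^K=\{\xi:z\in S_K(\xi)\}$ are arcs of length $\asymp\delta(z)$, and $I_0^K=\mathbb T$. Also, $\Gamma_\xi$ meets the circle $|z|=r\in(0,1)$ in an arc of angle $\asymp1-r$.

**(G2)** If $z\in S_K(\xi)$ and $|w-z|\le\delta(z)/2$, then $\delta(z)/2\le\delta(w)\le3\delta(z)/2$ and $w\in S_{2K+1}(\xi)$.

**(G3)** If $z\in S_2(\xi)$ and $\zeta\in\mathbb T$, then $|\xi-\zeta|\le3|z-\zeta|$.

The first follows from the identity $|\xi-r\zeta|^2=(1-r)^2+r|\xi-\zeta|^2$ for $\xi,\zeta\in\mathbb T$. For example, $r\zeta\in\Gamma_\xi$ exactly when $|\xi-\zeta|<(1-r)\sqrt{2+r}$. The other two follow from the triangle inequality.

**Lemma 1.** *For $0<s<\infty$ and every locally finite positive measure $\mu$ on $\mathbb D\setminus\{0\}$,*
$$\int_{\mathbb T}\mu(S_K(\xi))^s\,|d\xi|\lesssim\int_{\mathbb T}\mu(\Gamma_\xi)^s\,|d\xi| .$$

*Proof.* By monotone convergence we may assume that $\mu$ is finite and nonzero. Put $F(\xi)=\mu(\Gamma_\xi)$ and $\tilde F(\xi)=\mu(S_K(\xi))$.

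Let $s\ge1$. For $w\ge0$, (G1) gives $\int_{I_z^K}w\lesssim\int_{I_z}\mathcal Mw$. Integrating against $d\mu(z)$ gives
$$\int\tilde Fw\lesssim\int F\,\mathcal Mw\lesssim\|F\|_s\|w\|_{s'} .$$
Now take $w=\tilde F^{s-1}$.

Let $s<1$, and put $W=(\mathcal M(F^{s/2}))^{2/s}$. Then $0<W<\infty$ and $\int W^s\lesssim\int F^s$. For $\xi\in I_z^K$, (G1) and Jensen's inequality for the decreasing convex function $x^{2(s-1)/s}$ give
$$
W(\xi)^{s-1}\lesssim\Big(\frac1{|I_z|}\int_{I_z}F^{s/2}\Big)^{2(s-1)/s}\le\frac1{|I_z|}\int_{I_z}F^{s-1}.
$$
Integrating over $\xi\in I_z^K$ and then against $d\mu(z)$ gives $\int\tilde FW^{s-1}\lesssim\int F^s$. By Hölder's inequality,
$$\int\tilde F^s\le\Big(\int\tilde FW^{s-1}\Big)^s\Big(\int W^s\Big)^{1-s}\lesssim\int F^s.\qquad\square$$

For $j\ge1$ define the truncated nontangential maximal function
$$N_{K,j}f(\xi)=\sup\{|f(z)|:z\in S_K(\xi),\ \delta(z)\ge2^{-j}\}.$$
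We write $\|(h_j)\|_{L^p(\ell^q)}$ for the $L^p(\mathbb T)$ quasinorm of $(\sum_j|h_j|^q)^{1/q}$.

**Lemma 2.** *Let $f$ be analytic, $K\ge2$, and $h_j=2^{-ja}N_{K,j}f$. Then*
$$\|f\|_{p,q,a}\asymp\|(h_j)\|_{L^p(\ell^q)}. \tag{2}$$
*Every nonempty level set $\{h_j>\lambda\}$ has measure $\gtrsim2^{-j}$, and*
$$h_j\lesssim2^{j/p}\|f\|_{p,q,a},\qquad |f(z)|\lesssim\delta(z)^{-a-1/p}\|f\|_{p,q,a}. \tag{3}$$

*Proof.* The part of $\Gamma_\xi$ where $2^{-j}\le\delta<2^{1-j}$ has area $\lesssim4^{-j}$. This gives "$\lesssim$" in (2).

Conversely, (G2) and the sub-mean value inequality for $|f|^q$ give
$$N_{K,j}f(\xi)^q\lesssim\int_{S_{2K+1}(\xi)\cap\{\delta\ge2^{-j-1}\}}|f|^q\delta^{-2}\,dA .$$
Multiply by $2^{-jaq}$ and sum over $j$. Since $a>0$,
$$\sum_jh_j(\xi)^q\lesssim\int_{S_{2K+1}(\xi)}|f|^q\delta^{aq-2}\,dA .$$
Lemma 1 with $s=p/q$ completes the proof of (2).

If $h_j>\lambda>0$ somewhere, then $2^{-ja}|f(z)|>\lambda$ for some $z$ with $\delta(z)\ge2^{-j}$. Hence $h_j>\lambda$ on all of $I_z^K$, which has measure $\gtrsim2^{-j}$. So $\lambda^p2^{-j}\lesssim\|h_j\|_p^p$, and (3) follows from (2). $\square$

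## 3. Sufficiency in Theorem 1

Put $\tau=\operatorname{Re}t$.

**Lemma 3.** *For every analytic $f$ and every $j\ge1$, pointwise on $\mathbb T$,*
$$N_{2,j}(Tf)\lesssim\sum_{i=1}^{j+1}2^{-i\tau}N_{5,i}f .$$

*Proof.* If $D$ is a differential operator of order $k$ with polynomial coefficients, then (G2) and Cauchy's estimates give
$$N_{2,i}(Df)\lesssim2^{ik}N_{5,i+1}f. \tag{4}$$
This settles the case $T=\partial^m$.

In all other cases, fix an integer $k\ge1$ with $\tau+k\ge1$. Put $s=t+k$ and $\vartheta=z\partial$. Euler's gamma and beta integrals, applied termwise, give
$$
\begin{aligned}
\Gamma(s)\,\mathfrak I_t^{\rm H}f(z)&=z\int_0^1\big(\partial\vartheta^{k-1}f\big)(xz)\,\big(\log\tfrac1x\big)^{s-1}dx,\\
\Gamma(s)\,\mathfrak I_t^{\rm F}f(z)&=\int_0^1\big((\vartheta+1)^kf\big)(xz)\,\big(\log\tfrac1x\big)^{s-1}dx,\\
\Gamma(s)\,\mathfrak I_t^{\rm RL}f(z)&=\int_0^1\big((\vartheta+t+1)\cdots(\vartheta+t+k)f\big)(xz)\,(1-x)^{s-1}dx .
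\end{aligned}
$$
Since $1-x\le\log\frac1x$, in each case there is an operator $D$ as in (4) with
$$|Tf(z)|\lesssim\int_0^1|(Df)(xz)|\,\big(\log\tfrac1x\big)^{\tau+k-1}dx. \tag{5}$$

Let $z\in S_2(\xi)$ and $\delta(z)\ge2^{-j}$. Split $[0,1]$ into the intervals $E_i=\{2^{-i}<1-x\le2^{1-i}\}$ for $1\le i<j$, and $E_j=\{1-x\le2^{1-j}\}$. For $x\in E_i$, we have $xz\in S_2(\xi)$ by convexity, and $\delta(xz)\ge\max\{1-x,\delta(z)\}\ge2^{-i}$. The integral of the weight in (5) over $E_i$ is $\lesssim2^{-i(\tau+k)}$. Therefore
$$|Tf(z)|\lesssim\sum_{i=1}^j2^{-i(\tau+k)}N_{2,i}(Df)(\xi),$$
and (4) finishes the proof. $\square$

**Boundedness.** Put $h_i=2^{-ia}N_{5,i}f$. Lemma 3 says that
$$2^{-jb}N_{2,j}(Tf)\lesssim\sum_{i=1}^{j+1}2^{-(j-i)b}\,2^{-i\sigma}h_i .$$
By (2) and (C),
$$\|Tf\|_{v,u,b}\lesssim\|(2^{-i\sigma}h_i)\|_{L^v(\ell^u)}. \tag{6}$$
It remains to show that every number $\sigma$ satisfying (1) has
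$$\|(2^{-i\sigma}h_i)\|_{L^v(\ell^u)}\lesssim\|f\|_{p,q,a}. \tag{7}$$
Normalize $\|f\|_{p,q,a}=1$ and put $G=\sup_ih_i$. By (2), $\|G\|_p\lesssim1$.

Suppose $p\ge v$. The $\ell^u$ quasinorm in (7) is $\lesssim G$ if $\sigma>0$. It is at most $\|(h_i)\|_{\ell^q}$ if $\sigma=0$ and $q\le u$. So (7) follows from (2) and $L^p(\mathbb T)\subset L^v(\mathbb T)$.

Suppose $p<v$, so that $\sigma\ge\kappa=1/p-1/v>0$. By (3), $h_i\lesssim\min\{2^{i/p},G\}$. Hence
$$
\sum_i(2^{-i\sigma}h_i)^u\lesssim\sum_{2^i\le G^p}2^{iu/v}+G^u\sum_{2^i>G^p}2^{-i\kappa u}\lesssim G^{pu/v}. \tag{8}
$$
Raising this to the power $v/u$ and integrating gives (7).

**Compactness.** If $\sigma>\kappa$, choose $\sigma'\in(\kappa,\sigma)$. Split the sequence in (6) at $i=J$, and apply (7) with $\sigma'$ to the tail. This gives
$$\|Tf\|_{v,u,b}\lesssim\sup_{\delta(z)\ge2^{-J}}|f(z)|+2^{-J(\sigma-\sigma')}\|f\|_{p,q,a}.$$
By (3) and Montel's theorem, a bounded sequence in $X^{p,q}_a$ has a subsequence $f_n$ converging locally uniformly. Its limit $f$ lies in $X^{p,q}_a$ by Fatou's lemma. Apply the last inequality to $f_n-f$, and let first $n\to\infty$ and then $J\to\infty$. We obtain $Tf_n\to Tf$ in $X_b^{v,u}$.

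## 4. Necessity in Theorem 1

We use only that $T$ acts termwise and that
$$Tz^n=\lambda_nz^{n-d},\qquad n^t\lambda_n\to1. \tag{9}$$
Here $d=m$ if $T=\partial^m$, and $d=0$ otherwise. For $\mathfrak I_t^{\rm RL}$, (9) follows from Stirling's formula. In particular, $T$ preserves locally uniform convergence.

**Monomials.** By (G1),
$$\|z^n\|_{p,q,a}^q\asymp\int_0^1r^{nq+1}(1-r)^{aq-1}dr\asymp n^{-aq}.$$
So the functions $f_n=n^az^n$ are bounded in $X^{p,q}_a$, and for large $n$
$$\|Tf_n\|_{v,u,b}\asymp n^{-\sigma}. \tag{10}$$

**Peaks.** Fix an integer $k>1/p$. Then fix a positive integer $L$ so large that $\operatorname{Re}x^{-t}\ge3/4$ for $1\le x\le1+k/L$. Put
$$P_n(z)=\Big(\frac{1+z+\dots+z^{n-1}}n\Big)^k,\qquad g_n=n^{a+1/p}z^{Ln}P_n .$$
By (G3), on $\Gamma_\xi$ we have $|P_n|\lesssim\min\{1,(n|1-\xi|)^{-k}\}$. This bound has $L^p(\mathbb T)$ quasinorm $\lesssim n^{-1/p}$. Together with the estimate for monomials, it gives $\|g_n\|_{p,q,a}\lesssim1$.

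The coefficients of $z^{Ln}P_n$ are nonnegative, have sum $1$, and are supported on the indices $Ln\le l\le(L+k)n$. For these $l$ and all large $n$, we have $\operatorname{Re}\big((Ln)^t\lambda_l\big)\ge1/2$ by (9), and $(1-1/n)^{l-d}\gtrsim1$. Hence $|Tg_n(1-1/n)|\gtrsim n^{a+1/p-\tau}$. By (3) for the target space,
$$\|Tg_n\|_{v,u,b}\gtrsim n^{1/p-1/v-\sigma}. \tag{11}$$

If $T$ is bounded, (10) and (11) force $\sigma\ge\kappa$.

Suppose $T$ is compact. Both $Tf_n$ and $Tg_n$ tend to $0$ locally uniformly, so by (3) their only possible cluster point in $X_b^{v,u}$ is $0$. They therefore tend to $0$ in $X_b^{v,u}$, which forces $\sigma>\kappa$.

**Gap series.** It remains to rule out boundedness when $p\ge v$, $\sigma=0$ and $q>u$. For $j\ge2$ put $n_j=2^{j^2}$, and consider the disjoint annuli $R_j=\{1/n_j\le\delta\le2/n_j\}$. Theorem 1 needs the next lemma only for constant $\phi_j$.

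**Lemma 4.** *Let $\phi_j$, $j\ge2$, be uniformly bounded analytic functions on $\mathbb D$, and put $\phi_j^*(\xi)=\sup_{S_2(\xi)}|\phi_j|$. Then $f=\sum_jn_j^az^{n_j}\phi_j$ is analytic and satisfies*
$$\|f\|_{p,q,a}\lesssim\|(\phi_j^*)\|_{L^p(\ell^q)},\qquad n_j^{-a}|f|\ge\tfrac1{16}|\phi_j|-C2^{-aj}\ \text{ on }R_j,$$
*with $C$ independent of $j$.*

*Proof.* If $\delta(z)\ge2^{-i}$ and $x=2^{l^2-i}$, then
$$2^{-ia}n_l^a|z|^{n_l}\le x^ae^{-x}\lesssim2^{-a|l^2-i|}.$$
So the series converges locally uniformly, and $2^{-ia}N_{2,i}f\lesssim\sum_l2^{-a|l^2-i|}\phi_l^*$. The first estimate follows from (2) and (C).

For the second, take $i=j^2$. The terms with $l\ne j$ contribute $O(2^{-aj})$, because the integers $l^2-j^2$ are distinct and have modulus at least $j$. For the remaining term, $|z|^{n_j}\ge(1-2/n_j)^{n_j}\ge1/16$ on $R_j$. $\square$

Take $\phi_j=j^{-1/u}$. Since $q>u$, we have $f\in X^{p,q}_a$. Since $\sigma=0$, (9) gives
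$$z^dTf=\sum_jn_j^bz^{n_j}\psi_j$$
with constants $\psi_j$ satisfying $|\psi_j|\sim j^{-1/u}$. Lemma 4, with $b$ in place of $a$, shows that $|Tf|\gtrsim n_j^bj^{-1/u}$ on $R_j$ for all $j\ge j_0$. By (G1), $\Gamma_\xi\cap R_j$ has area $\asymp n_j^{-2}$. Thus for every $\xi$,
$$\int_{\Gamma_\xi}|Tf|^u\delta^{bu-2}dA\gtrsim\sum_{j\ge j_0}\frac1j=\infty .$$
So $Tf\notin X^{v,u}_b$. This completes the proof of Theorem 1. $\blacksquare$

## 5. Mixed norm spaces and random series

### An explicit function

Problem B of [8] asks for a function in $X^{p,2}_a\setminus H(v,u,a)$ when $p>v>u\ge2$. Its existence is obtained there indirectly. One function works for all exponents.

**Proposition 5.** *For $k\ge1$ and $2^k\le j<2^{k+1}$, put $\zeta_j=\exp(2\pi\mathrm i\,j/2^k)$. The function*
$$F_a(z)=\sum_{k\ge1}2^{-\sqrt k}\sum_{2^k\le j<2^{k+1}}2^{aj^2}z^{2^{j^2}}\Big(\frac{\zeta_j+z}2\Big)^{4^k}$$
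*lies in $X^{p,q}_a$ for all $p,q\in(0,\infty)$, but in no $H(v,u,a)$ with $u<v$.*

*Proof.* We apply Lemma 4 with $\phi_j=2^{-\sqrt k}((\zeta_j+z)/2)^{4^k}$. The parallelogram law gives $|(\zeta_j+z)/2|^2\le1-|z-\zeta_j|^2/4$. By (G3),
$$\phi_j^*(\xi)\le2^{-\sqrt k}\exp\big(-4^k|\xi-\zeta_j|^2/72\big).$$
For fixed $k$, the $\zeta_j$ are the $2^k$-th roots of unity. Hence $\sum_j\phi_j^*(\xi)^q\lesssim\sum_k2^{-q\sqrt k}<\infty$ uniformly in $\xi$, and $F_a\in X^{p,q}_a$.

Now let $z\in R_j$ and $|\arg(z/\zeta_j)|\le2^{-k}$. Then
$$|(\zeta_j+z)/2|\ge\cos(2^{-k-1})-1/n_j\ge1-4^{-k},$$
so $|\phi_j(z)|\ge2^{-\sqrt k}/4$. For $k\ge k_0$, this dominates the error term $C2^{-aj}\le C2^{-a2^k}$ of Lemma 4. Therefore $M_v(r,F_a)\gtrsim n_j^a2^{-\sqrt k}2^{-k/v}$ for $1/n_j\le1-r\le2/n_j$. If $u<v$, it follows that
$$\|F_a\|_{H(v,u,a)}^u\gtrsim\sum_{k\ge k_0}2^{k(1-u/v)-u\sqrt k}=\infty.\qquad\square$$

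### Proof of Theorem 2(a)

*Sufficiency.* Let $f\in X^{p,q}_a$, $h_j=2^{-ja}N_{2,j}f$ and $G=\sup_jh_j$. Since $S_2(\xi)$ contains the radius ending at $\xi$,
$$\|f\|_{H(v,u,b)}\lesssim\big\|\big(2^{-j(b-a)}\|h_j\|_v\big)\big\|_{\ell^u}.$$
So it suffices to show that $(2^{-j\kappa}\|h_j\|_v)\in\ell^{u_0}$.

If $p\ge v$, then $\kappa=0$ and $u_0=\max\{q,v\}$. Minkowski's inequality and (2) give
$$\big\|(\|h_j\|_v)\big\|_{\ell^{u_0}}\le\|(h_j)\|_{L^v(\ell^{u_0})}\lesssim\|(h_j)\|_{L^p(\ell^q)}<\infty .$$

If $p<v$, put $m_l=|\{G>2^l\}|$ for $l\in\mathbb Z$. The set $\{h_j>2^l\}$ has measure at most $m_l$. By Lemma 2 it is empty unless $2^{-j}\le Cm_l$. Thus
$$\|h_j\|_v^v\lesssim\sum_{l:\,2^{-j}\le Cm_l}2^{lv}m_l .$$
Since $p/v<1$ and $\kappa p=1-p/v$,
$$
\sum_j2^{-j\kappa p}\|h_j\|_v^p\lesssim\sum_l2^{lp}m_l^{p/v}\sum_{j:\,2^{-j}\le Cm_l}2^{-j(1-p/v)}\lesssim\sum_l2^{lp}m_l\lesssim\|G\|_p^p<\infty .
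$$

*Necessity.* Both spaces are quasi-Banach spaces with continuous point evaluations. By the closed graph theorem, the inclusion is bounded.

Let $p\ge v$. Testing on monomials gives $b\ge a$. Suppose $b=a$. Proposition 5 gives $u\ge v$. If $u<q$, then Lemma 4 with $\phi_j=j^{-1/u}$ gives a function $f\in X^{p,q}_a$ with $\|f\|^u_{H(v,u,a)}\gtrsim\sum_{j\ge j_0}1/j=\infty$. Hence $u\ge\max\{q,v\}$.

Let $p<v$. For $0<\eta<1/2$ put $f_\eta(z)=(1+\eta-z)^{-a-1/p}$, and write $\rho=\eta+|1-\xi|$. By (G3), $|1+\eta-z|\gtrsim\rho+\delta(z)$ on $\Gamma_\xi$. So
$$\int_{\Gamma_\xi}|f_\eta|^q\delta^{aq-2}dA\lesssim\int_0^\infty\frac{y^{aq-1}\,dy}{(\rho+y)^{aq+q/p}}\asymp\rho^{-q/p},$$
and $\|f_\eta\|_{p,q,a}^p\lesssim\log(1/\eta)$.

On the other hand, if $y=1-r\ge\eta$ and $|\theta|\le y$, then $|1+\eta-re^{\mathrm i\theta}|\le3y$. Hence $M_v(r,f_\eta)\gtrsim y^{-a-\kappa}$. The bounded inclusion now gives
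$$\int_\eta^1y^{(b-a-\kappa)u-1}dy\lesssim\big(\log(1/\eta)\big)^{u/p}.$$
Letting $\eta\to0$ shows that $b-a\ge\kappa$, and that $u\ge p$ if equality holds. $\blacksquare$

### Proof of Theorem 2(b)

We use two classical scalar facts (see [9]). For fixed $z$ we have $\mathbb E|\mathcal Rf(z)|^2=M_2(|z|,f)^2$, and Khinchine's inequality gives
$$\mathbb E|\mathcal Rf(z)|^w\le C_wM_2(|z|,f)^w\qquad(0<w<\infty).$$
The case $w=4$ and the Paley–Zygmund inequality give an absolute constant $c>0$ with
$$\mathbb P\big(|\mathcal Rf(z)|\ge\tfrac12M_2(|z|,f)\big)\ge2c .$$
Put
$$Y(\xi)=\int_{\Gamma_\xi}|\mathcal Rf|^u\delta^{bu-2}dA,\qquad B=\int_{\Gamma_\xi}M_2(|z|,f)^u\delta^{bu-2}dA .$$
The number $B$ does not depend on $\xi$. By (G1), it is finite exactly when $f\in H(2,u,b)$.

Suppose $B<\infty$, and let $w=\max\{u,v\}$. The inequalities of Minkowski and Khinchine give $\|Y(\xi)\|_{L^{w/u}(\mathbb P)}\lesssim B$. Hence
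$$\mathbb E\|\mathcal Rf\|_{v,u,b}^v=\int_{\mathbb T}\mathbb E\big[Y(\xi)^{v/u}\big]\,|d\xi|\lesssim B^{v/u}<\infty .$$

Conversely, suppose $\mathcal Rf\in X^{v,u}_b$ almost surely. By Fubini's theorem there is a point $\xi$ with $Y(\xi)<\infty$ almost surely. Choose $C$ so that the event $E=\{Y(\xi)\le C\}$ has probability at least $1-c$. For each $z$, the event $E$ meets the Paley–Zygmund event in a set of probability at least $c$. Therefore
$$C\ge\mathbb E[1_EY(\xi)]\ge c\,2^{-u}B .\qquad\blacksquare$$

## 6. Triebel–Lizorkin spaces

Put $\Lambda^s=\mathfrak I^{\rm F}_{-s}$. For $\alpha\in\mathbb R$, the space $\mathcal F^p_{q,\alpha}$ of [8] consists of the functions $f$ with $\Lambda^sf\in X^{p,q}_{s-\alpha}$, where $s>\alpha$. By Theorem 1, different choices of $s$ give equivalent quasinorms.

Fix a positive integer $s>\max\{\alpha,\beta\}$. Then $T:\mathcal F^p_{q,\alpha}\to\mathcal F^v_{u,\beta}$ is bounded or compact exactly when
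$$T'=\Lambda^sT\Lambda^{-s}:X^{p,q}_{s-\alpha}\to X^{v,u}_{s-\beta}$$
is. We have $T'=T$ unless $T=\partial^m$, in which case $T'=\partial^m(1-m\Lambda^{-1})^s$. By Theorem 1, $\Lambda^{-1}$ is bounded on $X^{p,q}_{s-\alpha}$, so the sufficient conditions carry over to $T'$. The necessary conditions carry over because $T'$ satisfies (9).

Thus Theorem 1 holds for $T:\mathcal F^p_{q,\alpha}\to\mathcal F^v_{u,\beta}$ with $\sigma=\operatorname{Re}t+\alpha-\beta$. This gives Theorems 1.3 and 1.6 of [8]. Since $\mathcal R$ commutes with $\Lambda^s$, Theorem 2 gives Corollaries 1.8 and 1.10 of [8] in the same way.
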